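\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbf{E}\,}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}\,}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\ind}[1]{\mathbf{1}(#1)}
\newcommand{\rising}[2]{#1^{\overline{#2}}}
\newcommand{\tol}{\xrightarrow{\mathcal{L}}}
\newcommand{\eql}{\stackrel{\mathcal{L}}{=}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
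\newcommand{\gl}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A Necessary and Sufficient Condition for Asymptotic Normality
of Additive Functionals on $m$-ary Search Trees}

\vspace{4ex}
{\sl ABSTRACT}
\end{center}

We determine, for every $m\ge2$ and with no assumption on growth or
regularity, which toll sequences $(t_n)$ make an additive functional of a
random $m$-ary search tree asymptotically normal. Let $K$ take the value
$k\ge0$ with probability $1/[(k+1)(k+2)]$. We show that (i)~apart from
degenerate cases, a normal limit exists under some normalization if and
only if the truncated second moment of $t_K$ is slowly varying and finitely
many explicit linear forms in $(t_n)$ vanish, there being no such forms when
$m\le26$; (ii)~if the first condition holds and the second fails, then no
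normalization gives a nondegenerate limit law, as happens for the shape
functional for every $m\ge27$; and (iii)~convergence of each moment is
equivalent to a condition of Lindeberg type. The proofs combine an $L^p$
transfer theorem with martingales and with rotations of the tree.

\bigskip
{\small
\noindent\emph{AMS subject classifications.} Primary 68W40; secondary 60F05,
60C05, 68P10.

\smallskip
\noindent\emph{Key words and phrases.} $m$-ary search trees, additive
functionals, domain of attraction, transfer theorems, periodicity, indicial
polynomial.

\smallskip
\noindent\emph{} }

\section{Background and notation}

Search trees store ordered keys for retrieval by comparisons, and their
additive functionals record the costs of divide-and-conquer algorithms. We
recall the model briefly; see~\cite{Mahmoud} for a full account.

Fix $m\ge2$. A sequence of $n$ distinct keys determines an \emph{$m$-ary
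search tree} as follows. If $n\le m-2$, the tree is a single node holding
all the keys (possibly none). Otherwise the root holds the first $m-1$ keys
and is called \emph{full}. These keys cut the remaining ones into $m$
intervals, and the $m$ resulting subsequences determine the subtrees of the
root. Note that an empty subtree counts as a node. The \emph{size} $|T|$ is
the number of keys in $T$, and $T(v)$ is the subtree formed by a node $v$
and its descendants.

Let $T_n$ be the tree built from a uniformly random permutation of
$\{1,\dots,n\}$. For $n\ge m-1$, the vector $(I_1,\dots,I_m)$ of sizes of
the subtrees of the root is uniform over its $\binom n{m-1}$ possible
values. Given this vector, the subtrees are independent random search trees.
Hence
\begin{equation}\label{prob}
\PP(T_n=T)=\prod_{v\text{ full}}\binom{|T(v)|}{m-1}^{-1}.
\end{equation}

\begin{definition}
A \emph{toll sequence} is a real sequence $t=(t_k)_{k\ge0}$. Its
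\emph{additive functional} is
\[
X_n=X_n[t]:=\sum_{v\in T_n}t_{|T_n(v)|},\qquad\text{with mean }
\mu_n:=\E X_n.
\]
Thus $t_0,\dots,t_{m-2}$ serve as initial values. We call $t$
\emph{degenerate} if every $X_n$ is constant.
\end{definition}

Degeneracy forces $\mu_n$ to be an affine function of $n$, so the degenerate
tolls form a two-dimensional space.

\begin{example}
The toll $t_k=\ind{k\ge1}$ gives the \emph{space requirement}. The toll
equal to $\ln\binom k{m-1}$ for $k\ge m-1$, and to $0$ otherwise, gives the
\emph{shape functional}, which is minus the logarithm of~\eqref{prob}.
\end{example}

Throughout, $\cN$ is a standard normal variable,
$H_m:=\sum_{j\le m}1/j$, and $\rising xr:=x(x+1)\cdots(x+r-1)$. The letters
$c$ and $C$ denote positive constants that may change from line to line.

\subsection*{Related work}

Our starting point is the limit theorem of Fill and
Kapur~\cite[Theorem~2.5]{FK}. For $m\le26$ they prove asymptotic normality
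in two cases. In the first, $t_n=o(\sqrt n)$ and
$\sum_nn^{-1}\max_{n^\delta\le k\le n}t_k^2/k<\infty$ for some
$\delta\in(0,1)$ (their Theorem~5.1). In the second, $t_n\sim\sqrt nL(n)$
with $L$ slowly varying. They obtain non-normal limits for
$t_n\sim n^\beta L(n)$ when $\beta>1$, and when $1/2<\beta<1$ and $m$ is not
too large. For small tolls and $m\ge27$ they describe periodicity as
typical, and point out that cancellations stand in the way of a general
theorem.

Binary search trees were treated by Hwang and Neininger~\cite{HN},
Devroye~\cite{Devroye}, and Holmgren and Janson~\cite{HJ}, all of whom also
allow tolls that are not determined by the size. Theorem~1.14 of~\cite{HJ}
shows that $\sum t_k^2/k^2<\infty$ is sufficient when $m=2$. Holmgren,
Janson, and \v Sileikis~\cite{HJS} prove joint normality of subtree counts
for $m\le26$. For general split trees, Holmgren, Ischebeck, and
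Janson~\cite{HIJ} recently obtained means and laws of large numbers, and
they conjecture that normality is typical. We know of no earlier necessary
and sufficient condition for normality, even for $m=2$.

For $m\ge27$, Chern and Hwang~\cite{CH} showed that the standardized space
requirement has no limit law. Chauvin and Pouyanne~\cite{CP} explained its
oscillation by a complex martingale, which we shall also use. The limit of
that martingale is studied in~\cite{FK2,CLP}. Gaussian fluctuations about
such oscillating terms were found by M\"uller~\cite{Muller} for urns, and by
Iksanov, Kolesko, and Meiners~\cite{IKM} for branching processes in
continuous time. Our truncation scheme is the classical one for sums of
independent variables~\cite{Feller}.

\section{Overview: main results}

\subsection{A common framework for all tolls}

Let $K$ be a random variable with
\[
\PP(K=k)=w_k:=\frac1{(k+1)(k+2)},\qquad k\ge0.
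\]
Put $\|t\|_p:=(\E|t_K|^p)^{1/p}$ and $\|t\|_\infty:=\sup_k|t_k|$.

The word \emph{root}, applied to a number, refers to the indicial polynomial
$\psi(\gl):=\rising\gl{m-1}-m!$. The following facts are standard
(\cite[Chapter~3]{Mahmoud}, \cite[Appendix~B]{FK}). The roots are simple.
One of them is $2$, with $\psi'(2)=m!(H_m-1)$, and all the others have
smaller real part. There is no other positive root, and distinct roots with
the same real part are conjugate. The set
\[
\Lambda:=\{\gl:\psi(\gl)=0,\ 3/2<\Re\gl<2\}
\]
is empty if and only if $m\le26$, and in that case no root has real part
$3/2$. We prove in Lemma~\ref{L:critical} that \emph{no root has real part
$3/2$ for any $m$}.

Let $G_{n,k}$ be the expected number of nodes $v$ with $|T_n(v)|=k$, so that
$G_{n,n}=1$ and $\mu_n=\sum_{k\le n}G_{n,k}t_k$. Extracting coefficients in
the Exact Transfer Theorem~\cite[Theorem~2.2 and Lemma~4.1]{FK} gives, for
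$k<n$,
\begin{equation}\label{exact}
G_{n,k}=\sum_{\psi(\gl)=0}\frac{m!}{\psi'(\gl)}\,g_\gl(n,k),\qquad
g_\gl(n,k):=\frac1{k+1}\prod_{j=k+2}^n\Bigl(1+\frac{\gl-1}j\Bigr).
\end{equation}
(For $n\le m-2$ both sides vanish, since $g_\gl(n,k)$ then has degree at
most $m-3$ in $\gl$.) We have $g_2(n,k)=(n+1)w_k$ and
\begin{equation}\label{gbound}
|g_\gl(n,k)|\le\frac C{k+1}\Bigl(\frac{n+1}{k+1}\Bigr)^{\Re\gl-1}.
\end{equation}
It follows that
\begin{equation}\label{Gbound}
G_{n,k}\le Cnw_k\quad(k<n),\qquad
G_{n,k}\ge cnw_k\quad(k\le n/2,\ n\text{ large}).
\end{equation}
For the lower bound, the root $2$ dominates in~\eqref{exact} when $k/n$ is
small, and otherwise $G_{n,k}\ge\PP(I_1=k)\ge c/n$.

For a root with $\Re\gl>1$, define
\begin{equation}\label{gamma}
h_\gl(n):=\frac{\rising\gl n}{n!}\sim\frac{n^{\gl-1}}{\Gamma(\gl)},\qquad
\gamma_\gl=\gamma_\gl(t):=\frac{m!}{\psi'(\gl)}\sum_{k=0}^\infty
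\frac{k!}{\rising\gl{k+1}}\,t_k,
\end{equation}
the latter when the series converges absolutely. Here
$|k!/\rising\gl{k+1}|\le C(k+1)^{-\Re\gl}$ and
$g_\gl(n,k)=h_\gl(n)\,k!/\rising\gl{k+1}$.

\subsection{A transfer theorem}

Irregular tolls call for a transfer of norms rather than of pointwise
asymptotics. Let $\theta(n,k):=\min\{\frac{n+1}{k+1},\frac{k+1}{n+1}\}$.

\begin{theorem}[$L^p$ Transfer Theorem (LTT)]
Let $1<p<\infty$, and suppose that no root has real part $1+1/p$. If
$\|t\|_p<\infty$, then $\gamma_\gl$ is defined whenever $\Re\gl>1+1/p$, and
the remainder
\[
e_n:=\mu_n-\sum_{\Re\gl>1+1/p}\gamma_\gl h_\gl(n)
\]
satisfies
\begin{equation}\label{ltt}
|e_n-t_n|^p\le C(n+1)\sum_{k}\theta(n,k)^\eta\,w_k|t_k|^p
\qquad\text{and}\qquad\|e\|_p\le C\|t\|_p.
\end{equation}
Here $C$ and $\eta\in(0,1]$ depend only on $m$ and $p$.
\end{theorem}

\subsection{Limiting distributions}

For $t$ not identically zero, put
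\[
U(x):=\E[t_K^2;\,|t_K|\le x],\qquad q(x):=\PP(|t_K|>x).
\]
We recall some classical facts~\cite[VIII.9 and XVII.5]{Feller}. The
function $U$ is slowly varying if and only if $x^2q(x)=o(U(x))$. For
nonconstant $t_K$, this means that $t_K$ is in the domain of attraction of
the normal law. If $U$ is slowly varying, then $\|t\|_p<\infty$ for all
$p<2$, and there is a sequence $(B_n)$, regularly varying with index $1/2$,
such that
\begin{equation}\label{Bn}
nU(B_n)\sim B_n^2,\qquad
nB_n^{-p}\,\E[|t_K|^p;\,|t_K|>\eps B_n]\to0\quad(\eps>0,\ 0\le p<2).
\end{equation}

\begin{theorem}[Criterion for asymptotic normality]\label{T:main}
Let $m\ge2$, and let $t$ be any nondegenerate toll sequence. There exist
constants $a_n$ and $b_n>0$ such that
\begin{equation}\label{clt}
\frac{X_n-a_n}{b_n}\tol\cN
\end{equation}
if and only if
\begin{enumerate}
\item[\rm(a)] $U$ is slowly varying, and
\item[\rm(b)] $\gamma_\gl(t)=0$ for every $\gl\in\Lambda$.
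\end{enumerate}
In that case $b_n\asymp B_n$, and one may take $a_n=\mu_n$.
\end{theorem}

Condition~(a) makes the series in~(b) converge. Condition~(b) is void for
$m\le26$. For $m\ge27$ it consists of finitely many linear equations, so it
is satisfied by many nondegenerate tolls.

\begin{theorem}[Convergence of moments]\label{T:mom}
Suppose that $t$ is nondegenerate and that~\eqref{clt} holds with
$a_n=\mu_n$. Let $p\ge2$. Then $\E|(X_n-\mu_n)/b_n|^p\to\E|\cN|^p$ if and
only if
\begin{equation}\label{Mp}
n\sum_{k\le n}w_k|t_k|^p\,\ind{|t_k|>B_n}=o(B_n^p).
\end{equation}
\end{theorem}

\begin{corollary}\label{C:std}
Let $t$ be nondegenerate.
\begin{enumerate}
\item[\rm(i)] $(X_n-\mu_n)/\sqrt{\Var X_n}\tol\cN$ if and only if {\rm(a)}
and {\rm(b)} hold and~\eqref{Mp} holds with $p=2$.
\item[\rm(ii)] $(X_n-\mu_n)/\sqrt n\tol\sigma\cN$ for some $\sigma>0$ if and
only if $\sum_{k\ge1}t_k^2/k^2<\infty$ and {\rm(b)} holds. In that case
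$\Var X_n\sim\sigma^2n$.
\end{enumerate}
\end{corollary}

\begin{remark}
Both normal cases of~\cite{FK} satisfy (a) and $t_n=O(B_n)$. The latter
gives~\eqref{Mp} for every $p$, so these cases are recovered with all their
moments. The criterion also admits tolls of linear size. Let $m\le26$, and
let $t_k=k$ when $k$ is a power of $2$ and $t_k=0$ otherwise. Then
$U(x)\sim\log_2x$, so $X_n$ is asymptotically normal on the scale
$\sqrt{n\ln n}$. Here~\eqref{Mp} fails for $p=2$, so the standard deviation
is the wrong normalization.
\end{remark}

Say that $X_n$ \emph{has a limit law} if $(X_n-a_n)/b_n$ converges in
distribution to a nonconstant variable for some $a_n$ and $b_n>0$. The next
theorem shows in particular that, under (a), any limit law is normal. The
variables $W(\gl)$ are the martingale limits of Lemma~\ref{L:W}.

\begin{theorem}[Periodicity]\label{T:per}
Let $\gl\in\Lambda$, and suppose that $\|t\|_p<\infty$ for some
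$p>1/(\Re\gl-1)$. If $\gamma_\gl\ne0$, then $X_n$ has no limit law. If,
moreover, $\gl$ has the largest real part among such roots, then
\begin{equation}\label{osc}
\frac{X_n-t_n-\gamma_2(n+1)-2\Re[\gamma_\gl h_\gl(n)W(\gl)]}{n^{\Re\gl-1}}
\to0\quad\text{in probability}.
\end{equation}
\end{theorem}

\begin{corollary}\label{C:shape}
For every $m\ge27$, the shape functional has no limit law.
\end{corollary}

The same tools extend the non-normal cases of~\cite{FK} to all $m$ and to
$\beta=1$. Let $(S_1,\dots,S_m)$ be uniform on the simplex
$\{s_i\ge0,\ \sum s_i=1\}$, and put
\[
\Delta_\beta:=1+\frac{\sum_iS_i^\beta-1}
{1-m!\,\Gamma(\beta+1)/\Gamma(\beta+m)}\quad(\beta\ne1),\qquad
\Delta_1:=1+\frac{\sum_iS_i\ln S_i}{H_m-1}.
\]

\begin{theorem}[Moderate and large tolls]\label{T:rv}
Let $t_n\sim n^\beta L(n)$, with $\beta>1/2$ and $L>0$ slowly varying.
Suppose that no $\gl\in\Lambda$ has real part $1+\beta$. Then $X_n$ has a
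limit law if and only if $\gamma_\gl=0$ for all $\gl\in\Lambda$ with
$\Re\gl>1+\beta$. In that case $(X_n-\mu_n)/t_n\tol Y$ with convergence of
all moments, where the law of $Y$ is the unique solution with mean $0$ and
finite variance of
\[
Y\eql\sum_{i=1}^mS_i^\beta Y_i+\Delta_\beta.
\]
Here the $Y_i$ are independent copies of $Y$, independent of $(S_i)$.
\end{theorem}

For the finitely many excluded values of $\beta$, Theorem~\ref{T:main} rules
out a normal limit, but we do not decide whether some other limit law
exists.

\section{Proof of the LTT}

\begin{proof}
If $\Re\gl>1+1/p$, then H\"older's inequality gives
$\sum_k|t_k|(k+1)^{-\Re\gl}\le C\|t\|_p$, so $\gamma_\gl$ is defined.
By~\eqref{exact},
\[
e_n-t_n=\sum_{\Re\gl<1+1/p}\frac{m!}{\psi'(\gl)}\sum_{k<n}g_\gl(n,k)t_k
-\sum_{\Re\gl>1+1/p}\frac{m!}{\psi'(\gl)}\,h_\gl(n)
\sum_{k\ge n}\frac{k!}{\rising\gl{k+1}}\,t_k.
\]
Choose $\eta\in(0,1]$ with $\eta\le|\Re\gl-1-1/p|$ for every root. Then
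\[
|e_n-t_n|\le C\sum_k\frac{\theta(n,k)^\eta}{k+1}
\Bigl(\frac{n+1}{k+1}\Bigr)^{1/p}|t_k|.
\]
Since $\sup_n\sum_k\theta(n,k)^\eta/(k+1)<\infty$, H\"older's inequality
gives the first bound in~\eqref{ltt}. To get the second, multiply the first
by $w_n$, sum over $n$, and use the symmetry of $\theta$.
\end{proof}

\section{Martingales and rotations}

Martingales will give upper bounds on the fluctuations of $X_n$, and
rotations will give lower bounds.

\subsection{Two martingales}

Here tolls may be complex. Reveal the sizes of the subtrees of $T_n$ one
node at a time, in breadth-first order. For a full node $v$ with children
$v1,\dots,vm$, put
\[
D_v:=t_{|T_n(v)|}+\sum_i\mu_{|T_n(vi)|}-\mu_{|T_n(v)|}.
\]
The $D_v$ are martingale differences with sum $X_n-\mu_n$. Given
$|T_n(v)|=k$, the variance of $D_v$ is
\[
r_k:=\Var\sum_i\mu_{I_i},
\]
computed for $T_k$; we put $r_k:=0$ for $k\le m-2$. The predictable
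quadratic variation is therefore the additive functional $X_n[r]$.

Since $\sum_i(I_i+1)=k+1$, we may replace $\mu_j$ in the sum
$\sum_i\mu_{I_i}$ by $e_j:=\mu_j-a(j+1)$, for any constant $a$. As
$\PP(I_1=j)\le(m-1)/k$, we obtain
\begin{equation}\label{rk}
r_k\le\frac Ck\sum_{j<k}|e_j|^2,\qquad
\sum_{k\le n}w_kr_k\le C\sum_{j<n}w_j|e_j|^2.
\end{equation}
For $p\ge1$, the conditional expectation of $|D_v|^p$ is at most $C$ times
that of $\sum_i|e_{|T_n(vi)|}|^p$. Summing over $v$ and
using~\eqref{Gbound},
\begin{equation}\label{upper}
\E\sum_v|D_v|^p\le Cn\sum_{k<n}w_k|e_k|^p;\quad\text{in particular,}\quad
\Var X_n=\sum_{k\le n}G_{n,k}r_k\le Cn\sum_{k<n}w_k|e_k|^2.
\end{equation}

The second martingale is that of~\cite{CP}. For $\gl\in\Lambda\cup\{2\}$,
let $Z_n(\gl)$ be the additive functional with toll
$h_\gl(k)\ind{k\le m-2}$, and put $W_n(\gl):=Z_n(\gl)/h_\gl(n)$. Note that
$Z_n(2)=n+1$. We couple the trees $T_n$ by inserting each new key into a
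uniformly chosen gap between the earlier keys.

\begin{lemma}\label{L:W}
For $\gl\in\Lambda$, the sequence $W_n(\gl)$ is a martingale with mean $1$.
It converges almost surely and in every $L^p$ to a limit $W(\gl)$. Let
$R:=\sum_{\gl\in\Lambda}c_\gl(W(\gl)-1)$, where
$c_{\bar\gl}=\overline{c_\gl}$ and not all $c_\gl$ vanish, and put
$\beta:=\min\{\Re\gl-1:c_\gl\ne0\}>1/2$. Then $R$ is not almost surely
zero, and
\begin{equation}\label{light}
\ln\E e^{sR}\le C(1+|s|^{1/\beta}),\qquad s\in\mathbb R,
\end{equation}
with $C$ uniform over bounded sets of coefficients.
\end{lemma}

\begin{proof}
A node holding $k\le m-2$ keys owns $k+1$ of the $n+1$ gaps. A key inserted
there changes $Z_n(\gl)$ by
\[
h_\gl(k+1)-h_\gl(k)=\frac{\gl-1}{k+1}\,h_\gl(k).
\]
This is true for $k=m-2$ as well, because $h_\gl(m-1)=m=mh_\gl(0)$. The
conditional mean increment is thus $(\gl-1)Z_n(\gl)/(n+1)$, which is the
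martingale property.

The increments of $Z_n(\gl)$ are bounded, so those of $W_n(\gl)$ are
$O(n^{1-\Re\gl})$. These bounds are square summable, and convergence
follows. Likewise $R$ is the limit of a martingale $R_n$ with increments
bounded by $d_n=Cn^{-\beta}$. Hoeffding's lemma gives
$\ln\E e^{sR}\le\sum_n\min\{|s|d_n,\,s^2d_n^2/2\}$, and hence~\eqref{light}.

Suppose that $R=0$ almost surely. Then $R_n=0$ for every tree. Compare two
trees that differ only in the first two subtrees of the root, these having
sizes $(2,0)$ in one tree and $(1,1)$ in the other. Their values of
$Z_n(\gl)$ differ by $(\gl-1)(\gl-2)/2$. So
$\sum_\gl c_\gl(\gl-1)(\gl-2)/h_\gl(n)=0$ for all large $n$. This is
impossible, because the conjugate pair with real part $1+\beta$ contributes
a nonzero oscillation of order $n^{-\beta}$, and the other terms are
$o(n^{-\beta})$.
\end{proof}

For a real toll $u$ with $\|u\|_2<\infty$, define the real additive
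functional
\begin{equation}\label{Y}
Y_n[u]:=X_n[u]-\sum_{\gl\in\Lambda\cup\{2\}}\gamma_\gl(u)Z_n(\gl).
\end{equation}
Its mean is the remainder $e_n$ of the LTT for $p=2$. That case of the LTT
is available by Lemma~\ref{L:critical}.

\begin{lemma}\label{L:ros}
For $p\ge2$ and $n\ge1$,
\[
\E|Y_n[u]-e_n|^p\le C\bigl[(n\|u\|_2^2)^{p/2}+n\|u\|_p^p\bigr].
\]
\end{lemma}

\begin{proof}
By~\eqref{upper} and the LTT, $\Var Y_k[u]\le Ck\|u\|_2^2$, which settles
$p=2$. Let $p>2$, and scale $u$ so that $n\|u\|_2^2=1$. We bound the two
terms in Rosenthal's inequality~\cite[Theorem~2.12]{HH}.

By~\eqref{ltt}, $|e_k|\le|u_k|+C\sqrt{(k+1)/n}$. So~\eqref{upper} gives
$\E\sum_v|D_v|^p\le C(n\|u\|_p^p+1)$.

At any stage of the exploration, the conditional mean of the quadratic
variation still to come is a sum of variances of disjoint subtrees. It is
therefore at most $C$. By the energy inequality for predictable increasing
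processes~\cite[Chapter~VI]{DM}, the $i$th moment of the total quadratic
variation is at most $i!\,C^i$.
\end{proof}

\subsection{Rotations}

Given trees $A_1,\dots,A_{2m-1}$, we can join them in this order under two
full nodes in the following two ways. In the \emph{left form}, the first
child of the root is the parent of $A_1,\dots,A_m$; call its size $k$. In
the \emph{right form}, the last child of the root is the parent of
$A_m,\dots,A_{2m-1}$; call its size $k'$. If $j$ is the total size, we say
that both forms have \emph{type} $(j,k,k')$.

A \emph{rotation} replaces a subtree $T(v)$ in left form by its right form.
It changes the functional by $t_{k'}-t_k$, and it multiplies~\eqref{prob} by
$\binom k{m-1}/\binom{k'}{m-1}$.

Let $\cJ_j$ be the set of integers in $[j/2,3j/4]$, and fix a large
$j_0=j_0(m)$. Let $j\ge j_0$ and $k,k'\in\cJ_j$. Then $|A_m|=k+k'-j$, and
there are $\binom{j-k-1}{m-2}\binom{j-k'-1}{m-2}\asymp j^{2m-4}$ possible
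vectors $(|A_i|)$ of type $(j,k,k')$. For $T_j$, each vector has probability
$\asymp j^{2-2m}$ in either form. Hence
\begin{equation}\label{type}
\PP\bigl(T_j\text{ is in left form of type }(j,k,k')\bigr)\asymp j^{-2},
\end{equation}
and the same holds for the right form.

\begin{lemma}\label{L:lower}
Let $t$ be nondegenerate. There are $k_1$, $n_1$, and $c>0$ such that, for
every toll $u$ that is a multiple of $t$ on $\{0,\dots,k_1\}$,
\[
\Var X_n[u]\ge c\,(n\|u\|_2^2-4\|u\|_\infty^2),\qquad n\ge n_1.
\]
\end{lemma}

\begin{proof}
Let $\mu$ and $r$ refer to $u$. Condition $X_j[u]-\mu_j$ on the splits at
the root and at its first child. The resulting conditional expectation has
second moment $r_j+\E r_{I_1}$, and the same is true with the last child in
place of the first. On the left and right forms with the same vector
$(|A_i|)$, these two conditional expectations differ by $u_k-u_{k'}$.
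Summing over the vectors gives
\[
r_j+\E r_{I_1}\ge cj^{-2}\sum_{k,k'\in\cJ_j}(u_k-u_{k'})^2,\qquad j\ge j_0.
\]
The left sides, weighted by $G_{n,j}$, sum to at most $2\Var X_n[u]$.

Let $\rho:=6/5$, and let $\cK_i$ be the set of integers in
$[\rho^i,\rho^{i+1})$. Let $y_i$ be the root mean square of $u_k$ over
$\cK_i$, and $d_i$ that of $u_k-u_{k'}$ over $\cK_i\times\cK_{i-1}$. We have
$\cK_{i-1}\cup\cK_i\subseteq\cJ_j$ for
$1.92\rho^{i-1}\le j\le2\rho^{i-1}$. So by~\eqref{Gbound}, for a suitable
$i_0=i_0(m)$,
\[
\Var X_n[u]\ge cn\sum_{i>i_0,\ \rho^i\le n/4}\rho^{-i}d_i^2.
\]
Minkowski's inequality gives $y_i\le y_{i-1}+d_i$. Multiply this by
$\rho^{-i/2}$ and take $\ell^2$ norms over the same range of $i$. Since
$\rho^{-1/2}<1$, we get
$\sum\rho^{-i}y_i^2\le C(y_{i_0}^2+\sum\rho^{-i}d_i^2)$. Thus, for some
$k_0=k_0(m)$,
\[
\sum_{k\le n/4}w_ku_k^2\le C\Bigl(n^{-1}\Var X_n[u]
+\sum_{k\le k_0}u_k^2\Bigr).
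\]
As $t$ is nondegenerate, it has $r_{j_1}>0$ for some $j_1$. Take
$k_1:=\max\{k_0,j_1\}$. If $u=bt$ on $\{0,\dots,k_1\}$, then
$\Var X_n[u]\ge cnb^2$ by~\eqref{Gbound} and~\eqref{upper}, and this absorbs
the last sum. Finally, $\sum_{k>n/4}w_k\le4/n$.
\end{proof}

The next lemma says that rare large tolls cannot cancel. Write
\[
q_n(x):=\sum_{k\le n}w_k\ind{|t_k|>x}.
\]

\begin{lemma}\label{L:anti}
Suppose that $|t_k|\le x$ for $k\le j_0$, and that
$\#\{k\le j:|t_k|>x\}\le j/10$ for $1\le j\le N$. If $N\ge N_0$, then for
every real $a$,
\[
\PP(|X_N-a|>x)\ge c\min\{1,\,Nq_{N/4}(3x)\}.
\]
Here $N_0$ and $c$ depend only on $m$.
\end{lemma}

\begin{proof}
Let $\mathcal S:=\{k\le N/4:|t_k|>3x\}$ and $\pi:=q_{N/4}(3x)$. Call a type
$(j,k,k')$ \emph{active} if $k,k'\in\cJ_j$, $k\in\mathcal S$, and
$|t_{k'}|\le x$. This forces $j_0<j\le N/2$. Let $F(T)$ count the nodes $v$
such that $T(v)$ is in left form with an active type, and let $F'(T)$ count
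those in right form.

For $j_0\le j\le N$, at least half of the $k'\in\cJ_j$ have $|t_{k'}|\le x$.
By~\eqref{type}, the root of $T_j$ is therefore counted with probability
$\asymp|\mathcal S\cap\cJ_j|/j$. Now~\eqref{Gbound} gives
\begin{equation}\label{EF}
\E F(T_n)\le Cn\pi\quad(n\le N),\qquad\E F(T_N)\ge cN\pi,
\end{equation}
and likewise for $F'$.

To bound second moments, write $F(T_j)=\chi_j+\sum_iF_i$. Here $\chi_j$
indicates that the root is counted, and $F_i$ is the count in the $i$th
subtree. The sizes of the children and grandchildren of the root determine
$\chi_j$. Given these sizes, $\sum_iF_i$ has mean at most $m+CN\pi$. Also
$\E F_iF_{i'}\le Cj^2\pi^2$ for $i\ne i'$. Hence, for $j\le N$,
\[
\E F(T_j)^2\le\sum_i\E F_i^2+C(1+N\pi)\,\E\chi_j+Cj^2\pi^2.
\]
Iterating this recurrence amounts to weighting the last two terms by
$G_{N,j}$ and summing. So $\E F(T_N)^2\le CN\pi(1+N\pi)$, and likewise for
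$F'$.

Rotation is a bijection between trees with a marked node counted by $F$ and
trees with a marked node counted by $F'$. It changes probabilities by a
bounded factor, and it changes the functional by more than $2x$. So at least
one tree of each matched pair belongs to $\mathcal E:=\{|X_N-a|>x\}$.
By~\eqref{EF} and the Cauchy--Schwarz inequality,
\[
cN\pi\le\E[F;\mathcal E]+C\,\E[F';\mathcal E]
\le C\sqrt{N\pi(1+N\pi)\,\PP(\mathcal E)}.\qedhere
\]
\end{proof}

\section{Asymptotic normality}

\subsection{A central limit theorem for varying tolls}

\begin{proposition}\label{P:array}
Let the toll $u$ depend on $n$, with $\|u\|_\infty\to0$ and
$n\|u\|_2^2=O(1)$. Write $Y_n=Y_n[u]$. Along any subsequence on which
$\Var Y_n\to v$, we have $Y_n-\E Y_n\tol\sqrt v\,\cN$. Moreover,
$\Cov(Y_n,W_n(\gl))\to0$ for every $\gl\in\Lambda$.
\end{proposition}

\begin{proof}
Let $e_k$ and $r_k$ refer to the functional~\eqref{Y}, and reset $r_k:=0$
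for $k>n$. Let $k\le n$ and $0<\delta<1$. If $j+1\le\delta(n+1)$, then
$(k+1)\theta(k,j)^\eta\le\delta^\eta(n+1)$. The remaining $j$ have total
weight at most $C/(\delta n)$. So~\eqref{ltt} gives
\[
\max_{k\le n}e_k^2\le C\bigl(\delta^\eta n\|u\|_2^2
+\delta^{-1}\|u\|_\infty^2\bigr).
\]
Hence $\max_{k\le n}|e_k|\to0$. The martingale differences $D_v$ thus tend
to $0$ uniformly, and $\|r\|_\infty\to0$. Also $n\|r\|_1=O(1)$,
by~\eqref{rk} and the LTT.

Next we show that the quadratic variation $X_n[r]$ is concentrated. Choose
$p\in(1,2)$ so that $2$ is the only root with real part at least $1+1/p$.
Then
\[
n\|r\|_p^p\le\|r\|_\infty^{p-1}\,n\|r\|_1\to0.
\]
By the LTT, the remainder $f_k:=\E X_k[r]-\gamma_2(r)(k+1)$ satisfies
$n\|f\|_p^p\to0$ and $\max_{k\le n}|f_k|\to0$. So $\Var X_n[r]\to0$
by~\eqref{upper}. Since $\E X_n[r]=\Var Y_n$, the martingale central limit
theorem~\cite[Corollary~3.1]{HH} gives the first assertion.

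For the second, the difference $D_v$ belonging to $Z_n(\gl)$ is
$O(k^{\Re\gl-1})$ at a node of size $k$. Orthogonality of martingale
differences gives
\[
|\Cov(Y_n,W_n(\gl))|\le C\sum_{k\le n}G_{n,k}\sqrt{r_k}\,(k/n)^{\Re\gl-1}.
\]
By~\eqref{rk}, $r_k\le Ck/n$, so the terms with $k\le\delta n$ sum to at
most $C\delta^{\Re\gl-3/2}$. The other terms sum to at most
$C\delta^{-1}\|r\|_\infty^{1/2}$, which tends to $0$.
\end{proof}

\subsection{Sufficiency}\label{S:suff}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T:main}]
Assume (a) and (b). Fix $p_0\in(1,2)$ with $1+1/p_0<\Re\gl$ for all
$\gl\in\Lambda$. Let $\eps_n\to0$ so slowly that $\eps_nB_n\to\infty$ and
that the second limit in~\eqref{Bn} holds with $\eps=\eps_n$ for
$p\in\{0,1,p_0\}$. Write
\[
t/B_n=u+s,\qquad u_k:=B_n^{-1}t_k\ind{|t_k|\le\eps_nB_n}.
\]
Then $\|u\|_\infty\to0$ and $n\|u\|_2^2\to1$, while $n\|s\|_1\to0$ and
$n\|s\|_{p_0}^{p_0}\to0$. By~\eqref{Gbound},
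$\E|X_n[s]-s_n|\le Cn\|s\|_1\to0$.

For $\gl\in\Lambda$, split the following sum at $k=n$ and apply H\"older's
inequality to its tail:
\begin{equation}\label{ssmall}
n^{\Re\gl-1}\sum_k|s_k|(k+1)^{-\Re\gl}
\le C\bigl(n\|s\|_1+n^{1/p_0}\|s\|_{p_0}\bigr)\to0.
\end{equation}
By (b), it follows that
$\gamma_\gl(u)h_\gl(n)=-\gamma_\gl(s)h_\gl(n)\to0$. So by Lemma~\ref{L:W},
the centered versions of $X_n[u]$ and $Y_n[u]$ differ by $o(1)$ in every
$L^p$. Lemmas~\ref{L:ros} and~\ref{L:lower} now give $\Var Y_n[u]\asymp1$.
Proposition~\ref{P:array} yields~\eqref{clt} with $a_n=\mu_n$ and
$b_n^2=B_n^2\Var Y_n[u]$. By convergence of types, any other admissible
$b_n$ is asymptotic to this one.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of necessity in Theorem~\ref{T:main}]
Assume~\eqref{clt}. It is enough to prove (a), since (b) then follows from
Theorem~\ref{T:per}, whose proof does not use this section. Put
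$\delta:=1/(2m)$.

\smallskip
\emph{Step 1: growth of $b_n$.} We claim that for every large $n$ there is
an integer $n'$ with
\begin{equation}\label{chain}
\delta n\le n'<n,\qquad b_{n'}\le\tfrac45b_n.
\end{equation}
Suppose that this fails for infinitely many $n$. The event
$\min_iI_i\ge\delta n$ has probability tending to $2^{1-m}$. Given such a
split, $X_n-t_n$ is a sum of $m$ independent, asymptotically normal terms.
Its law is thus within Kolmogorov distance $o(1)$ of a normal law with
variance $\sum_ib_{I_i}^2\ge\frac{32}{25}b_n^2$. Shifting a centered normal
law only increases its two-sided tails, so
\[
\PP(|\cN|>x)\ge2^{1-m}\,\PP\bigl(|\cN|>5x/\sqrt{32}\bigr)
\qquad\text{for all }x>0.
\]
This is false for large $x$, which proves the claim.

Iterating~\eqref{chain} gives a chain $n=n^{(0)}>n^{(1)}>\cdots$, ending
below a fixed threshold, with
\[
n^{(i)}\ge\delta^in,\qquad b_{n^{(i)}}\le(4/5)^ib_n.
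\]
In particular $b_n\to\infty$.

\smallskip
\emph{Step 2: large tolls have small density.} We show that, for every
$\eps>0$,
\begin{equation}\label{density}
\max_{1\le j\le n}j^{-1}\#\{k\le j:|t_k|>\eps b_n\}\to0.
\end{equation}
Let $\tau_n$ be a median of $t_0,\dots,t_n$. By Lemma~\ref{L:comb} (to
follow), $|t_k-\tau_n|\le\eps b_n$ for all but $o(n)$ of the $k\le n$. Some
$k\le n'$ satisfies this inequality for both $n$ and $n'$. As $\eps$ is
arbitrary, $\tau_n-\tau_{n'}=o(b_n)$, and so
\[
|\tau_n|/b_n\le\tfrac45|\tau_{n'}|/b_{n'}+o(1).
\]
It follows that $\tau_n=o(b_n)$. Therefore
$\#\{k\le n:|t_k|>\eps b_n\}=o(n)$.

For large $j\le n$, apply this at a member $N$ of the chain with
$j\le N\le j/\delta$, noting that $b_N\le b_n$. For bounded $j$, the count
in~\eqref{density} is eventually $0$. This proves~\eqref{density}.

\smallskip
\emph{Step 3: large tolls do not occur.} We show that, for every $\eps>0$,
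\begin{equation}\label{nolarge}
nq_n(\eps b_n)\to0.
\end{equation}
Fix $i$ and let $N:=n^{(i)}$. By~\eqref{density}, Lemma~\ref{L:anti} applies
with $x=\eps b_n/3$ once $n$ is large. Thus
\[
c\min\{1,Nq_{N/4}(\eps b_n)\}\le\PP(|X_N-a_N|>\eps b_n/3)
\le\PP\bigl(|\cN|>(5/4)^i\eps/3\bigr)+o(1).
\]
Again by~\eqref{density}, the indices $N/4<k\le n$ contribute $o(1)$ to
$nq_n(\eps b_n)$. So for all large $i$,
\[
\limsup_n\,nq_n(\eps b_n)\le C\delta^{-i}\,
\PP\bigl(|\cN|>(5/4)^i\eps/3\bigr).
\]
The right side tends to $0$ as $i\to\infty$.

\smallskip
\emph{Step 4: the order of $b_n$.} Choose $\eps_n\to0$ with
$\eps_nb_n\to\infty$ and $nq_n(\eps_nb_n)\to0$. Put
\[
u_k:=b_n^{-1}t_k\ind{k\le n,\ |t_k|\le\eps_nb_n},\qquad v_n:=n\|u\|_2^2.
\]
By~\eqref{Gbound}, with probability tending to $1$ the truncation affects no
node below the root. So $X_n[u]-a_n'\tol\cN$ for some constants $a_n'$. We
claim that $v_n\asymp1$.

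For $\gl\in\Lambda$ let $c_\gl(n):=\gamma_\gl(u)h_\gl(n)$, and put
$\sigma_n:=\max\{1,\sqrt{v_n},\max_\gl|c_\gl(n)|\}$. By~\eqref{Y},
\begin{equation}\label{split}
\frac{X_n[u]-\E X_n[u]}{\sigma_n}=\frac{Y_n[u]-\E Y_n[u]}{\sigma_n}
+\sum_{\gl\in\Lambda}\frac{c_\gl(n)}{\sigma_n}\,(W_n(\gl)-1).
\end{equation}
Every subsequence has a further subsequence along which
\[
1/\sigma_n\to\ell,\qquad c_\gl(n)/\sigma_n\to c_\gl,\qquad
\Var Y_n[u]/\sigma_n^2\to v,
\]
and along which the two terms on the right of~\eqref{split} converge jointly
in law, say to $(V,R)$. By Proposition~\ref{P:array} applied to
$u/\sigma_n$, the variable $V$ is centered normal with variance $v$. Also
$\E VR=0$, since the products are bounded in $L^{4/3}$. The variable $R$ is
distributed as $\sum_\gl c_\gl(W(\gl)-1)$. By~\eqref{light},
$\ln\E e^{sR}=o(s^2)$ as $s\to\infty$.

On the other hand, $V+R$ is centered normal with variance $\ell^2$.
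H\"older's inequality gives, for every $p>1$,
\[
\ell^2s^2/2=\ln\E e^{s(V+R)}\le pvs^2/2+o(s^2).
\]
So $\ell^2\le v$. But $\ell^2=v+\E R^2$. Hence $R=0$ and $v=\ell^2$, and all
the $c_\gl$ vanish by Lemma~\ref{L:W}. In particular
$\Var X_n[u]/\sigma_n^2\to\ell^2$.

If $\ell=0$, then $\sigma_n^2=v_n$ eventually, and this last limit
contradicts Lemma~\ref{L:lower}. So $\ell>0$ and $v_n$ is bounded along the
subsequence. Moreover $\Var Y_n[u]\to1$, so $v_n$ is bounded away from $0$
by Lemma~\ref{L:ros}. This proves the claim.

Write $U_n(x):=\sum_{k\le n}w_kt_k^2\ind{|t_k|\le x}$. Since
$nq_n(\eps_nb_n)\to0$, we have shown that
\begin{equation}\label{order}
nU_n(\eps_nb_n)\asymp nU_n(b_n)\asymp b_n^2.
\end{equation}

\smallskip
\emph{Step 5: slow variation.} Fix an integer $M\ge2$, and let
$n\le N\le Mn$. By~\eqref{order} and~\eqref{nolarge},
\[
cb_N^2\le NU_N(\eps_Nb_N)
\le NU_n(b_n)+N\eps_N^2b_N^2\bigl(q_n(b_n)+n^{-1}\bigr)
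\le CMb_n^2+o(b_N^2).
\]
Thus $b_N^2\le CMb_n^2$ for large $n$. Applying~\eqref{nolarge} at $Mn$, we
get
\[
nq(b_n)\le nq_{Mn}(b_n)+M^{-1}=M^{-1}+o(1).
\]
As $M$ is arbitrary, $nq(b_n)\to0$. For large $x$, let $n$ be the largest
index with $b_n\le x$. Then $x<b_{n+1}\le Cb_n$, and
\[
\frac{x^2q(x)}{U(x)}\le\frac{Cb_n^2\,q(b_n)}{U_n(b_n)}\le Cnq(b_n)\to0.
\]
So $U$ is slowly varying.
\end{proof}

It remains to prove the lemma used in Step~2. The idea is that a path of $d$
nodes with prescribed tolls has probability $e^{-O(d\ln d)}$, which is too
large for a Gaussian tail.

\begin{lemma}\label{L:comb}
Assume~\eqref{clt}, and let $\eps,\eta>0$. For large $n$ there are no sets
$\cA,\cA'\subseteq\{0,\dots,n\}$, each with at least $\eta n$ elements, such
that $t_k-t_{k'}\ge\eps b_n$ for all $k\in\cA$ and $k'\in\cA'$.
\end{lemma}

\begin{proof}
Suppose that such sets exist for infinitely many $n$. At least $\eta^2n^2/3$
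pairs $(k,k')\in\cA\times\cA'$ have $|k-k'|\ge\eta n/4$. If necessary,
replace $t$ by $-t$ and exchange the two sets, so that at least half of
these pairs have $k>k'$. Put $\eta_1:=\eta^2/20$. Then at least $\eta_1n$
integers $y\in[\eta n/4,n]$ satisfy $|\cA\cap(\cA'+y)|\ge\eta_1n$.

Fix $d\ge2$, and let $l:=\lfloor\eta_1n/(2d)\rfloor$. For each such $y$,
take $2d$ consecutive blocks of $l$ elements of $\cA\cap(\cA'+y)$. Pick
$x_i$ from block $2i-1$ for $1\le i\le d$, and put $x_{d+1}:=n$. Then
$y\le x_1$ and $x_{i+1}-x_i\ge l$.

Now choose sets $P_0,\dots,P_d$ of $m-1$ keys each. The set $P_0$ has
maximum $y$. For $i\ge1$, the set $P_i$ lies in $(x_i,x_{i+1}]$ and has
minimum $x_i+1$. For large $n$, the number of distinct systems $(P_i)$
obtained in this way is at least
\begin{equation}\label{count}
\eta_1n\binom{\lceil\eta n/4\rceil-1}{m-2}\,l^d\binom{l-1}{m-2}^d
\ge(cn/d)^{(m-1)(d+1)},
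\end{equation}
where $c$ does not depend on $d$.

Consider two ways in which these sets can form the top $d+1$ nodes of $T_n$.
\begin{itemize}
\item[I.] They are arranged as if inserted in the order
$P_d,P_{d-1},\dots,P_1,P_0$. Each is the first child of the one before, and
the sizes are $n,x_d,x_{d-1},\dots,x_1$.
\item[II.] They are arranged as if inserted in the order
$P_d,P_0,P_{d-1},\dots,P_1$. Now $P_{d-1}$ is the last child of $P_0$, and
otherwise each is the first child of the one before. The sizes are
$n,x_d,x_d-y,\dots,x_2-y$.
\end{itemize}
Each arrangement has probability at least $n^{-(m-1)(d+1)}$. Given either
one, the rest of $T_n$ consists of independent random search trees on the
same intervals of keys. So the two conditional laws of $X_n$ are translates
of each other by
\[
\sum_{i=1}^{d-1}(t_{x_i}-t_{x_{i+1}-y})\ge(d-1)\eps b_n.
\]
The two conditional probabilities of $|X_n-a_n|\ge(d-1)\eps b_n/2$
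therefore sum to at least $1$.

The events~I for distinct systems are disjoint, and so are the events~II.
Summing over systems and letting $n\to\infty$, we get from~\eqref{count}
\[
2\,\PP\bigl(|\cN|\ge(d-1)\eps/2\bigr)\ge(c/d)^{(m-1)(d+1)}.
\]
This is false for large $d$.
\end{proof}

\subsection{Convergence of moments}

\begin{proof}[Proof of Theorem~\ref{T:mom}]
By Theorem~\ref{T:main}, (a) and (b) hold, so we may use the decomposition
$t/B_n=u+s$ of Section~\ref{S:suff}. By that section and Lemma~\ref{L:ros},
the centered version of $X_n[u]$ has bounded moments of every order.

Assume~\eqref{Mp}, and put $s_k':=s_k\ind{k<n}$, so that $X_n[s]-X_n[s']$ is
constant. Since $nq(\eps_nB_n)\to0$, both $n\|s'\|_p^p$ and $n\|s'\|_2^2$
tend to $0$. By~\eqref{ssmall}, $\gamma_\gl(s')h_\gl(n)\to0$ for
$\gl\in\Lambda$. Lemmas~\ref{L:W} and~\ref{L:ros} show that the centered
version of $X_n[s']$ tends to $0$ in $L^p$. So the $p$th moments converge.

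Conversely, if they converge, then $|X_N-\mu_N|^p/B_N^p$ is uniformly
integrable. Take $N=4n$. For $x\ge B_N$ and $j\le N$,
\[
\#\{k\le j:|t_k|>x\}\le(j+1)(j+2)\,q(B_N),\qquad\text{and}\qquad
Nq(B_N)\to0.
\]
So for large $n$, Lemma~\ref{L:anti} gives
$\PP(|X_N-\mu_N|>x)\ge cNq_n(3x)$ for all $x\ge B_N$. Integrating against
$px^{p-1}\,dx$ over $x>yB_N$, where $y\ge1$, gives
\[
\E\bigl[|X_N-\mu_N|^p;\,|X_N-\mu_N|>yB_N\bigr]
\ge cn\sum_{k\le n}w_k|t_k|^p\ind{|t_k|>6yB_N}.
\]
The left side, divided by $B_N^p$, is uniformly small when $y$ is large. For
fixed $y$, the terms of~\eqref{Mp} with $|t_k|\le6yB_N$ contribute
$o(B_n^p)$, because $B_N\sim2B_n$ and $nq(B_n)\to0$. This proves~\eqref{Mp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:std}]
Part~(i) follows from the two theorems and convergence of types.

For (ii), $B_n\asymp\sqrt n$ holds if and only if $\|t\|_2<\infty$, which
gives necessity. Now assume $\|t\|_2<\infty$ and (b). Then~\eqref{Mp} holds
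for $p=2$. By~\eqref{rk} and the LTT, $\sum_kw_kr_k<\infty$ and $r_n=o(n)$.
Dominated convergence in~\eqref{upper} gives
\[
n^{-1}\Var X_n\to\sigma^2:=\frac1{H_m-1}\sum_kw_kr_k>0,
\]
and (i) applies.
\end{proof}

\section{Periodicity for $m\ge27$}

\begin{proof}[Proof of Theorem~\ref{T:per}]
We may assume that $\gl$ has the largest real part among the roots in
question. After decreasing $p$, we may also assume that $p<2$ and that no
root has real part in $[1+1/p,\Re\gl)$. The additive functional
\[
\tilde X_n:=X_n-\gamma_2(n+1)-2\Re[\gamma_\gl Z_n(\gl)]
\]
then has as its mean the remainder $e_n=t_n+O(n^{1/p})$ of the LTT. By
Burkholder's inequality~\cite[Theorem~2.10]{HH} and~\eqref{upper},
\[
\E|\tilde X_n-e_n|^p\le C\,\E\sum_v|D_v|^p\le Cn.
\]
Since $1/p<\Re\gl-1$, this and Lemma~\ref{L:W} prove~\eqref{osc}.

Write $W=W(\gl)$. Every angle $\phi$ is a limit point of the argument of
$\gamma_\gl h_\gl(n)$. So each variable $\Re[e^{i\phi}(W-1)]$ is a
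subsequential limit of suitably normalized $X_n$, and it is nonconstant by
Lemma~\ref{L:W}. If $X_n$ had a limit law, these variables would all be of
the same type. Those for $\phi$ and $\phi+\pi$ have mean $0$ and equal
variance, so they would have the same law. By the Cram\'er--Wold device, we
would get $W-1\eql1-W$. The next lemma excludes this.
\end{proof}

\begin{lemma}
For $\gl\in\Lambda$, the law of $W(\gl)-1$ is not symmetric about $0$.
\end{lemma}

\begin{proof}
Write $W=W(\gl)$ and $z=\gl-1=\beta+i\tau$, so that $\tau\ne0$. Splitting
$Z_n(\gl)$ at the root and letting $n\to\infty$ gives the fixed-point
equation $W\eql\sum_iS_i^zW_i$ (compare~\cite{FK2}). Let $g$ be either of
the functions
\[
g_\pm(x):=\E\exp(\pm\Re[x^zW]),\qquad x\ge0.
\]
Then $g(x)=\E\prod_ig(xS_i)$. In terms of the $m$-fold convolution on
$[0,\infty)$,
\begin{equation}\label{conv}
g^{*m}(x)=\frac{x^{m-1}}{(m-1)!}\,g(x).
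\end{equation}

The convex function $s\mapsto\ln\E e^{\Re[sW]}$ on $\mathbb C$ is
$O(1+|s|^{1/\beta})$, by~\eqref{light} and Jensen's inequality. Its gradient
is therefore $O(|s|^{1/\beta-1})$ for $|s|\ge1$. By the chain rule, $\ln g$
is Lipschitz on $[1,\infty)$. So the Laplace transform $\hat g$ has a finite
abscissa of convergence $y_0$. Put $f(x):=\ln g(x)-y_0x$. We establish three
properties of $f$.

First, for $x,y\ge m$,
\begin{equation}\label{super}
f(x+y)\ge f(x)+f(y)-C\ln(x+y).
\end{equation}
To see this, apply~\eqref{conv} at $x+y$, restrict the convolution integral
to $x_2\in[y-1,y]$ and $x_3,\dots,x_m\in[0,1]$, and use the Lipschitz bound.

Second,
\begin{equation}\label{fupper}
f(x)\le C\ln x,\qquad x\ge m.
\end{equation}
Indeed, iterating~\eqref{super} gives $2^{-j}f(2^jx)\ge f(x)-C\ln x$ for all
$j$. If the right side were positive, the Lipschitz bound would make
$\hat g(y)$ diverge for some $y>y_0$.

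Third, $\int_0^\infty e^{f(x)}\,dx=\infty$. By~\eqref{conv},
\[
(-1)^{m-1}\hat g^{(m-1)}=(m-1)!\,\hat g^{\,m}\qquad\text{on }(y_0,\infty).
\]
If the integral were finite, then $\hat g$ and its first $m-1$ derivatives
would have finite limits at $y_0$. The differential equation would then
continue $\hat g$ analytically past $y_0$. But the Laplace transform of a
positive function is singular at its abscissa of
convergence~\cite[Chapter~II, Theorem~5b]{Widder}.

Now suppose that $W-1\eql1-W$. Then $g_+(x)=g_-(x)\exp(2\Re x^z)$. So $g_+$
and $g_-$ have the same abscissa, and
\[
f_+(x)=f_-(x)+2x^\beta\cos(\tau\ln x).
\]
By the third property, there are arbitrarily large $x$ with
$f_-(x)\ge-2\ln x$. The numbers $\tau\ln j$ are dense modulo $2\pi$. So
there is a fixed $J$ such that, for each $x$, some positive integer $j\le J$
has $\cos(\tau\ln(jx))\ge1/2$. For our large $x$ and this $j$,
inequality~\eqref{super} gives $f_-(jx)\ge-C\ln x$. Hence
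$f_+(jx)\ge x^\beta-C\ln x$, contradicting~\eqref{fupper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:shape}]
We have $\|t\|_2<\infty$, so it suffices to show that $\gamma_\gl\ne0$ for
$\gl\in\Lambda$. Write $h=h_\gl$. Then
\[
\frac1{h(k)}-\frac1{h(k+1)}=(\gl-1)\frac{k!}{\rising\gl{k+1}}
=\frac{\gl-1}{(k+1)h(k+1)}.
\]
For $j\ge m$, put $c_j:=j(t_j-t_{j-1})=-j\ln(1-(m-1)/j)$. This sequence
decreases to $m-1$. Two summations by parts give
\[
(\gl-1)^2\sum_k\frac{k!}{\rising\gl{k+1}}\,t_k
=\sum_{j\ge m}c_j\Bigl(\frac1{h(j-1)}-\frac1{h(j)}\Bigr)
=\frac{c_m}{h(m-1)}-\sum_{j\ge m}\frac{c_j-c_{j+1}}{h(j)}.
\]
Since $h(m-1)=m$ and $|h(j)|\ge m$ for $j\ge m$, the right side has real
part at least $(m-1)/m$.
\end{proof}

\section{Moderate and large toll functions}

\begin{proof}[Proof of Theorem~\ref{T:rv}]
Necessity follows from Theorem~\ref{T:per}, since $\|t\|_p<\infty$ for
$p<1/\beta$. For sufficiency, we first note that every root $\gl\ne2$
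satisfies
\begin{equation}\label{karamata}
\sum_{k<n}g_\gl(n,k)t_k\sim\frac{t_n}{1+\beta-\gl}.
\end{equation}
If $\Re\gl<1+\beta$, the sum divided by $t_n$ tends to
$\int_0^1x^{\beta-\gl}\,dx$. This is dominated convergence,
using~\eqref{gbound} and Potter's bounds~\cite[Theorem~1.5.6]{BGT}. If
$\Re\gl>1+\beta$, then $\gamma_\gl=0$ turns the sum into
$-h_\gl(n)\sum_{k\ge n}t_k\,k!/\rising\gl{k+1}$, and the limit is
$-\int_1^\infty x^{\beta-\gl}\,dx$.

Put $\ell_n:=\max\{t_n,1\}$ and $a_n:=(H_m-1)^{-1}\sum_{k<n}w_kt_k$.
By~\eqref{exact}, \eqref{karamata}, and Potter's bounds, the ratio
$[\mu_k-a_n(k+1)]/\ell_n$ is bounded uniformly in $k\le n$. As
$k/n\to x\in(0,1]$, it tends to
\[
\Phi(x):=\kappa x^\beta-\frac x{H_m-1}\int_x^1y^{\beta-2}\,dy,
\]
for some constant $\kappa$. Since $(I_i/n)\tol(S_i)$, the martingale
difference at the root, divided by $\ell_n$, converges boundedly in law to
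$1+\sum_i\Phi(S_i)-\Phi(1)$. For $\beta=1$ this limit is $\Delta_1$. For
$\beta\ne1$ it has the form $1+\kappa'(\sum_iS_i^\beta-1)$ and has mean $0$,
so it is $\Delta_\beta$.

We now use the contraction theorem~\cite[Theorem~4.1]{Neininger}. It applies
to centered, square-integrable variables satisfying
$V_n\eql\sum_iA_i^{(n)}V^{(i)}_{I_i}+\Delta^{(n)}$ with $I_i<n$. Its
hypotheses are that the coefficients converge in $L^2$ (suitably coupled) to
$(A_i,\Delta)$, that $\sum_i\E A_i^2<1$, and that
$\E[(A_i^{(n)})^2;I_i\le l]\to0$ for each $l$. Its conclusion is convergence
in law to the unique centered, finite-variance solution of the limiting
equation. Take $V_n=(X_n-\mu_n)/\ell_n$. The coefficients
$A_i^{(n)}=\ell_{I_i}/\ell_n$ are bounded and converge to $S_i^\beta$, and
$\sum_i\E S_i^{2\beta}<1$. So $V_n\tol Y$, and $Y$ is nonconstant because
$\Delta_\beta$ is.

Finally, let $u_k:=t_k\ind{k\le n}/\ell_n$. Then $n\|u\|_p^p=O(1)$ for all
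$p\ge2$, and $\gamma_\gl(u)h_\gl(n)=O(1)$ for $\gl\in\Lambda$
by~\eqref{karamata}. Lemmas~\ref{L:W} and~\ref{L:ros} bound all the moments
of $V_n$, so the moments converge.
\end{proof}

\appendix
\section{A property of the indicial polynomial}

\begin{lemma}\label{L:critical}
For no $m\ge2$ does $\psi$ have a root with real part $3/2$.
\end{lemma}

\begin{proof}
This is known for $m\le26$. Let $m\ge27$, and suppose that $\gl=\frac32+iy$
is a root. Then $y\ne0$, and $3-\gl=\bar\gl$ is also a root.

Let $x$ be any algebraic conjugate of $\gl$. Both $x$ and $3-x$ are roots,
and hence so is $3-\bar x$. All roots have real part at most $2$, so $x$ and
$3-\bar x$ have real parts in $[1,2]$. They have the same imaginary part,
and $|\rising x{m-1}|$ is strictly increasing in $\Re x>0$. So $x=3-\bar x$,
and therefore $x\in\{\gl,\bar\gl\}$.

Thus $\gl$ is a quadratic algebraic integer, and $d:=|\gl|^2-2=y^2+\frac14$
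is a positive integer. Taking squared moduli in $\rising\gl{m-1}=m!$ gives
\begin{equation}\label{dioph}
\prod_{j=1}^{m-1}(j^2+j+d)=(m!)^2.
\end{equation}
Since $j^2+j$ is even, $d$ must be even. So $2d-1\equiv3\pmod4$, and $2d-1$
has a prime factor $p\equiv3\pmod4$. For every $j$,
\[
4(j^2+j+d)\equiv(2j+1)^2+1\not\equiv0\pmod p.
\]
So $p$ does not divide $m!$. It follows that $2d>p>m$, and in particular
$d\ge14$. Dividing~\eqref{dioph} by $\prod_jj(j+1)=(m-1)!\,m!$ now gives
\[
m=\prod_{j=1}^{m-1}\Bigl(1+\frac d{j(j+1)}\Bigr)
\ge\Bigl(1+\frac d2\Bigr)\Bigl(1+\frac d6\Bigr)\Bigl(1+\frac d{12}\Bigr)
>3d>m,
\]
a contradiction.
\end{proof}

\end{document}
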